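\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\title[Curved analogues of CR invariant operators]
{Equivariant normal coordinates and curved analogues of CR invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Ric{{\rm Ric}}
\newcommand\scal{{\rm Scal}}
\newcommand\Hom{{\rm Hom}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\pa{\partial}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\bZ{\boldsymbol{Z}}
\newcommand\be{\boldsymbol{e}}
\newcommand\calC{\mathcal{C}}
\newcommand\calE{\mathcal{E}}
\newcommand\calG{\mathcal{G}}
\newcommand\calT{\mathcal{T}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
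\newtheorem{dfn}[lem]{Definition}
\newtheorem{rem}[lem]{\it Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Using Marugame's self-dual Einstein ACH metric, we extend the tractor connection of a three dimensional CR manifold to infinite order, and construct formal normal coordinates which are equivariant under the whole isotropy group of the sphere. As an application, we prove that every CR invariant polynomial differential operator on $S^3$, linear or not and between arbitrary homogeneous bundles, has a curved analogue. We show that this statement is false in every higher dimension. The method also gives curved analogues of all conformally invariant operators in odd dimensions, and it shows that a conformal vector field on a real analytic pseudo-Riemannian manifold of odd dimension is conjugate to its holonomy near each zero.
\end{abstract}
\maketitle

\section{Introduction}
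Conformal and CR structures are Cartan geometries modeled on a sphere $G/P$. A basic problem in their local theory asks whether a $G$-invariant differential operator on the model has a \emph{curved analogue}, that is, whether one can add curvature terms to it so that it becomes invariant on every manifold of the given type. In conformal geometry much is known for linear operators between irreducible bundles. Eastwood--Slov\'ak \cite{ES} proved that all of them have curved analogues when the dimension $d$ is odd. When $d\ge4$ is even, the powers $\Delta^k$ with $k>d/2$ have none \cite{G, GH}. Beyond this class, curved analogues have been constructed for particular families, such as the cup products of BGG sequences \cite{CD}, the Ovsienko--Redou operators \cite{CLY}, and the invariants of densities which are complete contractions of ambient derivatives \cite{EG2, A}.

In CR geometry, the BGG operators have curved analogues \cite{CSS}, and Gover--Graham obtained curved analogues of most of the invariant powers of the sublaplacian. Their result covers all weights in the lowest dimension:

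\begin{thm}[{\cite[Theorem 1.3]{GG}}]\label{GG-thm}
If $k=w+w'+2$ is a positive integer, the invariant operator $\calE(w,w')\to\calE(w-k,w'-k)$ on $S^3$ with principal part $\Delta_b^k$ has a curved analogue.
\end{thm}

Nonlinear operators on the CR sphere were studied by Eastwood--Graham \cite{EG1} as a part of Fefferman's program \cite{F}. Fefferman's ambient metric is determined only to finite order, so it extends such operators only up to a finite order; see \cite{H1, H2}. In dimension three, Marugame \cite{M1} found a way around this difficulty. He replaced the K\"ahler condition on an Einstein ACH (asymptotically complex hyperbolic) metric by self-duality, showed that the metric is then determined by the CR structure to infinite order, and gave a new proof of Theorem \ref{GG-thm} for $w=w'$. Recently he has derived from it an infinite order ambient metric, which produces Weyl invariants of arbitrary order \cite{M2}. These constructions give lists of curved operators. To conclude that a list accounts for every flat operator, one would need a description of all flat operators, and this is not available.

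In this paper, we use the self-dual normalization to solve the problem in dimension three without any such description. Let $G=SU(n+1,1)$, let $S=G/P$ be the CR sphere of dimension $2n+1$ with base point $o$, and let $\calG\to M$ be the Cartan bundle of a strictly pseudoconvex CR manifold. Differential operators are assumed to be polynomial in the jet of the argument; the precise definitions are in \S2.2.

\begin{thm}\label{main-thm}
Let $n=1$, and let $V, W$ be finite dimensional representations of $P$. Then every $G$-invariant differential operator from $G\times_PV$ to $G\times_PW$, linear or not, has a curved analogue.
\end{thm}

There is no restriction on the order, the degree or the weights, and multilinear operators are included by taking $V$ to be a direct sum. The theorem follows from the existence of normal coordinates on which a change of the initial frame acts by an automorphism of the sphere:

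\begin{thm}\label{coordinates}
Let $n=1$. To each CR manifold $M$ and each $u\in\calG_x$ one can assign a formal isomorphism $\Phi_u$ of principal $P$-bundles, from $G\to S$ at $o$ to $\calG\to M$ at $x$, such that $\Phi_u(e)=u$ and the following hold.
\begin{enumerate}[{\rm (a)}]
\item $\Phi_{up}(a)=\Phi_u(pa)$ for all $p\in P$.
\item If $M=S$, then $\Phi_u(a)=ua$.
\item For each $V$ and $k$, the $k$-jet at $o$ of $\Phi_u^*f$, as a function of $u$, is a natural operator of the section $f$ of $\calG\times_PV$.
\end{enumerate}
\end{thm}

Let $J^kV$ be the $P$-module of $k$-jets at $o$ of sections of $G\times_PV$. Theorem \ref{coordinates} identifies the bundle of $k$-jets of $\calG\times_PV$ with $\calG\times_PJ^kV$. For a general Cartan geometry, such an identification is known in all orders only for semiholonomic jets \cite{ES, CSS}. Our next result shows that dimension three is the only CR dimension in which it exists, and hence the only one in which Theorem \ref{main-thm} is true.

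\begin{thm}\label{nonexistence}
Let $n\ge2$ and $k\ge n+4$, and let $V$ be the character of $P$ which defines $\calE(1,0)$. Then the invariant linear operator $f\mapsto j^kf$ from $G\times_PV$ to $G\times_PJ^kV$ has no curved analogue.
\end{thm}

The target of this operator is reducible. We make no claim about operators between irreducible bundles when $n\ge2$.

The proof of Theorem \ref{coordinates} has two steps. The Weyl tensor of the self-dual metric singles out an almost complex structure, and the resulting almost Hermitian structure gives a connection modeled on $\CP^2$ which extends the tractor connection of $M$. We then develop projective lines by this connection, first in the holomorphic and then in the antiholomorphic directions. The second step is modeled on the projective normal coordinates of Veblen--Thomas \cite{VT} and on the K\"ahler normal coordinates of Bochner \cite{Bo}, viewed as a holomorphic exponential map as in \cite{K}.

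The second step applies equally to the Fefferman--Graham ambient metric \cite{FG}. In this case the coordinates are given by an actual map, which has a consequence for conformal dynamics. If a conformal transformation $\varphi$ fixes $x$ and $u\in\calG_x$, the element $p\in P$ with $\varphi(u)=up$ is called the \emph{holonomy} of $\varphi$. Frances--Melnick \cite{FM} raised the question whether a conformal vector field is conjugate, near a zero, to its holonomy vector field on $G/P$. They proved this for real analytic Lorentzian metrics, and in general signature when the differential of the flow at the zero is bounded.

\begin{thm}\label{conformal}
Consider conformal manifolds of a fixed signature and odd dimension $d\ge3$.
\begin{enumerate}[{\rm (i)}]
\item The statements of Theorems \ref{main-thm} and \ref{coordinates} hold for these manifolds.
\item If $M$ is real analytic and $u\in\calG_x$, there is a germ of real analytic diffeomorphism $(G/P,o)\to(M,x)$ which conjugates every germ of conformal transformation fixing $x$, and every germ of conformal vector field vanishing at $x$, to its holonomy.
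\end{enumerate}
\end{thm}

By \cite{G, GH}, part (i) fails in even dimensions. The question of Frances--Melnick for even dimensions, or for metrics which are only smooth, is not settled here.

The contents of the remaining sections are as follows. In \S2, we fix the notation and recall the theorem of \cite{M1}. In \S3, we extend the tractor connection and show that the extension does not depend on the contact form. Theorems \ref{coordinates} and \ref{main-thm} are proved in \S4, Theorem \ref{nonexistence} in \S5, and Theorem \ref{conformal} in \S6.

\section{CR structure and invariant operators}
\subsection{The Cartan bundle}
We equip $\C^{n+2}$ with the Hermitian form
$$
h(\zeta,\zeta)=\sum_{\alpha=1}^n|\zeta^\alpha|^2-\zeta^0\ol{\zeta^{n+1}}-\zeta^{n+1}\ol{\zeta^0}.
$$
Let $G=SU(h)$, let $S\subset\CP^{n+1}$ be the set of null lines, and let $P$ be the stabilizer of $o=[1:0:\cdots:0]$. By a \emph{CR manifold} we mean a strictly pseudoconvex integrable CR manifold $M$ of dimension $2n+1$ together with an $(n+2)$-nd root $\calE(1,0)$ of $K_M^{-1}$. Such a root exists locally, and all our arguments are local.

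We recall some facts from \cite{CM}, \cite[\S3]{GG} and \cite{CS}. The Cartan bundle $\calG\to M$ is a principal $P$-bundle with the normal Cartan connection $\omega$. The \emph{tractor bundle} $\calT=\calG\times_P\C^{n+2}$ has a Hermitian form $h$, a complex volume form, a connection $\nabla^\calT$ preserving both, and a null line subbundle $\ell\cong\calE(-1,0)$. We identify $\calG$ with the bundle of unimodular frames $(e_0,\dots,e_{n+1})$ of $\calT$ in which $h$ takes the above form and $e_0\in\ell$. Then $\nabla^\calT e_B=e_A\,\omega^A{}_B$. The connection is flat exactly when $M$ is spherical, that is, locally isomorphic to $S$.

A contact form $\theta$ splits $\calT$, and hence reduces $\calG$ to a subbundle $\calC_\theta$ whose structure group consists of the unitary matrices ${\rm diag}(\lambda,U,\lambda)$ in $P$. This is a finite cover of the unitary frame bundle of $T^{1,0}M$. On $\calC_\theta$ we have
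\begin{equation}\label{omega}
\omega^\alpha{}_0=\theta^\alpha,\qquad \omega^{n+1}{}_0=-i\theta,\qquad \re\omega^0{}_0=0,
\end{equation}
where $\{\theta^\alpha\}$ is the unitary admissible coframe, so that $d\theta=i\sum\theta^\alpha\wedge\theta^{\ol\alpha}$. Moreover, $\omega$ differs from the Tanaka--Webster connection form by a combination of $\theta,\theta^\alpha,\theta^{\ol\alpha}$ whose coefficients are universal polynomials in the Tanaka--Webster curvature, torsion and their covariant derivatives.

\subsection{Curved analogues}
For a finite dimensional real representation $V$ of $P$, we regard a section of $\calG\times_PV$ as a function $f:\calG\to V$ with $f(up)=p^{-1}f(u)$. Its restriction to $\calC_\theta$ can be differentiated by the Tanaka--Webster connection. On $S$ we have $\calG=G$, and $G$ acts on sections by $(b\cdot f)(a)=f(b^{-1}a)$.

\begin{dfn}
An \emph{invariant differential operator} on $S$ is an operator of the form
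$$
(Df)(a)=Q\bigl(j^k_o(a^{-1}\cdot f)\bigr),
$$
where $Q:J^kV\to W$ is a $P$-equivariant polynomial map. A \emph{natural operator} assigns to each CR manifold a map $D_M:\Gamma(\calG\times_PV)\to\Gamma(\calG\times_PW)$ in such a way that $D_Mf|_{\calC_\theta}$ is given, for all $M$ and $\theta$, by one and the same polynomial in the iterated covariant derivatives of $f$ and of the Tanaka--Webster curvature and torsion. It is a \emph{curved analogue} of $D$ if $D_S=D$.
\end{dfn}

Natural operators commute with local isomorphisms of CR manifolds.

A \emph{formal map} between pointed manifolds is given in local coordinates by formal power series without constant term. We call it a \emph{complex formal map} if complex coefficients are allowed. In both cases it pulls back Taylor series of functions. A formal bundle map from $G$ to $\calG$ is specified by its composition with a local section of $G\to S$ through $e$, and is extended along the fiber $P$ by $\Phi(ap)=\Phi(a)p$.

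\subsection{Pseudo-hermitian invariants of low weight}
From here to the end of \S4, we assume $n=1$. Let $T$ be the Reeb vector field and $Z_1$ a unitary frame of $T^{1,0}M$. An \emph{invariant} is a universal polynomial in $\scal$, $A_{11}$, $A_{\ol1\ol1}$ and their covariant derivatives. We give \emph{weight} 2 to $\scal, A_{11}, A_{\ol1\ol1}, \nabla_0$ and weight 1 to $\nabla_1,\nabla_{\ol1}$. The \emph{spin} of a monomial is the number of indices $1$ minus the number of indices $\ol1$. For every monomial we have
\begin{equation}\label{parity}
\text{weight}\equiv\text{spin}\pmod 2.
\end{equation}

\begin{lem}\label{low-weight}
Let $I$ be an invariant which vanishes for every contact form on every spherical CR manifold. If $I$ has weight at most $3$, or has weight $4$ and spin $0$, then it vanishes on every CR manifold.
\end{lem}
\begin{proof}
Give weights $1,2$ to the coordinates $z,w$ of $\C^2$. By \cite{CM}, $M$ agrees to infinite order at a given point with a hypersurface
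$$
2\re w=|z|^2+2\re(cz^4\ol z^2)+(\text{terms of weight}\ge7).
$$
We write $\theta=e^\Upsilon\theta_0$, where $\theta_0$ is the contact form given by this equation. After a dilation, $\Upsilon(0)=0$. Then $I(0)$ is a polynomial in the Taylor coefficients of $\Upsilon$ and of the equation. By dilation it is homogeneous of the same weight as $I$, where the coefficient of a monomial of weight $j$ is counted with weight $j$ for $\Upsilon$ and $j-2$ for the equation. By assumption, it vanishes when the equation is $2\re w=|z|^2$. Hence $I(0)=0$ if the weight is at most 3, and $I(0)$ is a constant linear combination of $c$ and $\ol c$ if the weight is 4. No such combination other than $0$ is invariant under rotations of $z$.
\end{proof}

\subsection{The self-dual Einstein ACH metric}
We work on a neighborhood of $M$ in $M\times[0,\infty)_\rho$, which we shrink freely, and denote its interior by $X$. We pull $\calT$ and $\nabla^\calT$ back to it by the projection to $M$. For a section $(e_0,e_1,e_2)$ of $\calC_\theta$, we use the frames
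\begin{gather*}
\bZ_\infty=\rho\pa_\rho,\quad \bZ_0=\rho^2T,\quad \bZ_1=\rho Z_1,\quad \bZ_{\ol1}=\rho Z_{\ol1},\\
\be_0=\rho^{-1}e_0,\quad \be_1=e_1,\quad \be_2=\rho e_2.
\end{gather*}
A \emph{normal form ACH metric} for $\theta$ is a metric $4\,d\rho^2/\rho^2+k_\rho$, where $k_\rho$ is a family of metrics on $M$, whose components in $\{\bZ_I\}$ are smooth up to $\rho=0$ and agree there with those of
$$
4\frac{d\rho^2}{\rho^2}+\frac{\theta^2}{\rho^4}+2\frac{|\theta^1|^2}{\rho^2}.
$$
We orient $X$ by $\theta\wedge d\theta\wedge d\rho$.

\begin{thm}[{\cite[Theorem 1.2 and \S4.1]{M1}}]\label{SDE}
For each contact form $\theta$ there is a normal form ACH metric $g$ with
$$
\Ric+\tfrac32g=O(\rho^\infty),\qquad W^-=O(\rho^\infty).
$$
It is unique modulo $O(\rho^\infty)$, and the Taylor coefficients of its components are invariants.
\end{thm}

For real analytic $M$, this is the expansion of the metric of Biquard \cite{B}. We also need the effect of a change $\wh\theta=e^\Upsilon\theta$; see \cite{GS} and \cite[\S2.2]{M1}. There is a diffeomorphism $\psi$ between neighborhoods of $M$ in $M\times[0,\infty)_\rho$, equal to the identity on $M$, such that $\psi^*g$ is a normal form ACH metric for $\wh\theta$. It satisfies
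\begin{equation}\label{rho-hat}
\rho\circ\psi^{-1}=e^{\Upsilon/2}\rho+O(\rho^2),
\end{equation}
and it matches the boundary values of $\bZ_\infty,\bZ_0$ for $\wh\theta$ with those for $\theta$.

Consider a tensor field built on $TX$ and ${\rm End}\,\calT$ which is assigned, modulo $O(\rho^\infty)$, to every pair $(M,\theta)$. We say that it is \emph{regular} if its components in $\{\bZ_I\}$ and $\{\be_A\}$ are smooth up to $\rho=0$ and the coefficient of $\rho^m$ is an invariant of weight $m$. The spin of that coefficient is dictated by the indices of the component. Applying the uniqueness in Theorem \ref{SDE} to $(\theta,\rho)\mapsto(c^2\theta,c\rho)$ with a constant $c>0$, we see that $g$ is regular.

Regularity is preserved by products and contractions. Since an invariant of weight $0$ is a constant, it is also preserved by any equivariant operation which is smooth near the boundary value, such as an inverse, a positive square root or the projection to a simple eigenspace. Let $\ol\nabla$ be the connection on $TX$ and $\calT$ which is the Tanaka--Webster connection in the directions of $M$ and for which $\bZ_I,\be_A$ are parallel in the direction of $\rho$. On components it acts by
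$$
\ol\nabla_\infty=\rho\pa_\rho,\qquad \ol\nabla_0=\rho^2\nabla_0,\qquad \ol\nabla_1=\rho\nabla_1.
$$
Thus it preserves regularity, and its torsion and curvature are regular. It follows that the Levi-Civita connection $\nabla^g$ differs from $\ol\nabla$ by a regular tensor, and that the Weyl tensor of $g$ is regular. The connection matrix of $\nabla^\calT$ in $\{\be_A\}$ is
\begin{equation}\label{boost}
\rho^{B-A}\omega^A{}_B+(A-1)\delta^A{}_B\,\frac{d\rho}{\rho}.
\end{equation}
Apart from the Tanaka--Webster connection form, $\omega^A{}_B(Z_1)$ and $\omega^A{}_B(Z_{\ol1})$ are invariants of weight $B-A+1$, and $\omega^A{}_B(T)$ is an invariant of weight $B-A+2$. Hence $\nabla^\calT-\ol\nabla$ is regular as well.

\section{Extension of the tractor connection}
\subsection{The background structure}
We set $r=\rho^2$ and extend the line bundle $\ell$ off $M$ by
$$
\ell=\C\,(e_0+re_2).
$$
This depends on $\theta$ but not on the section of $\calC_\theta$. Over $X$, the line $\ell$ is spanned by $\nu_-=(\be_0+\be_2)/\sqrt2$, for which $h(\nu_-,\nu_-)=-1$, and $\ell^\perp$ has the orthonormal frame $e_1$, $\nu_+=(\be_2-\be_0)/\sqrt2$. Thus $\Hom(\ell,\ell^\perp)$ is a positive definite Hermitian bundle of rank two.

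A \emph{$G$-connection} is a connection on $\calT$ which preserves $h$ and the volume form. Its \emph{soldering form} is the $\Hom(\ell,\calT/\ell)$-valued 1-form obtained by differentiating sections of $\ell$. The stabilizer $S(U(1)\times U(2))$ of a negative line acts on $\Hom(\ell,\ell^\perp)$ through a threefold covering of $U(2)$. Therefore, over $X$, a $G$-connection is the same as a pair consisting of a $\Hom(\ell,\ell^\perp)$-valued 1-form and a unitary connection on $\Hom(\ell,\ell^\perp)$.

By \eqref{omega} and \eqref{boost}, the soldering form $\vartheta_0$ of $\nabla^\calT$ is given by
\begin{equation}\label{solder}
\vartheta_0\,\nu_-=\frac1{\sqrt2}\bigl(\rho^{-1}\theta^1+\rho\,\omega^1{}_2\bigr)e_1
+\Bigl(\frac{d\rho}\rho-\frac12\bigl(i\rho^{-2}\theta+\rho^2\omega^0{}_2\bigr)\Bigr)\nu_+.
\end{equation}
Near $M$ it is an isomorphism of $TX$ onto $\Hom(\ell,\ell^\perp)$. Let $J_0$ be the almost complex structure which it induces, and put $g_0=4|\vartheta_0|^2$. Both are regular. Since $\omega^0{}_2$ is purely imaginary, $g_0$ is a normal form ACH metric. Also, $J_0$ induces the orientation of $X$, and $J_0\bZ_\infty=-2\bZ_0$ at $\rho=0$.

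Suppose that $M$ is spherical. In a local parallel trivialization of $\calT$, the map $x\mapsto\ell_x$ identifies $(X,g_0,J_0)$ locally with the complex hyperbolic plane of holomorphic sectional curvature $-1$, and $\nabla^\calT$ corresponds to the pair consisting of $\vartheta_0$ and the Levi-Civita connection. This metric satisfies $\Ric=-\frac32g_0$ and $W^-=0$, so Theorem \ref{SDE} gives
\begin{equation}\label{flat-case}
g=g_0+O(\rho^\infty)\quad\text{if $M$ is spherical}.
\end{equation}

\subsection{Construction of the connection}
On the complex hyperbolic plane, the Weyl tensor acts on 2-forms with one simple eigenvalue, and the eigenform is the K\"ahler form. The boundary value of the Weyl tensor of $g$ has universal constant components, so by \eqref{flat-case} it is that of the complex hyperbolic plane for every $M$. Hence near $M$ the Weyl tensor of $g$ has a distinguished simple eigenvalue with a self-dual eigenform. After normalizing its length, we obtain a $g$-orthogonal almost complex structure $J$, whose sign we fix by requiring $J=J_0$ at $\rho=0$. It is regular. The connection
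$$
\nabla^J=\nabla^g-\tfrac12J(\nabla^gJ)
$$
preserves $g$ and $J$.

The endomorphism $B=\frac12(1-JJ_0)$ satisfies $JB=BJ_0$, and $B=1$ at $\rho=0$. Let $B^*$ be its adjoint as a map from $(TX,g_0)$ to $(TX,g)$. Then
$$
U=B(B^*B)^{-1/2}:(TX,g_0,J_0)\longrightarrow(TX,g,J)
$$
is a regular unitary isomorphism, and $\vartheta=\vartheta_0\circ U^{-1}$ is a unitary isomorphism of $(TX,g/4,J)$ onto $\Hom(\ell,\ell^\perp)$. We define $\wt\nabla$ to be the $G$-connection over $X$ given by the pair
\begin{equation}\label{pair}
(\vartheta,\ \vartheta\circ\nabla^J\circ\vartheta^{-1}).
\end{equation}

\begin{prop}\label{smooth}
In the frame $(e_0,e_1,e_2)$, the difference $\gamma=\wt\nabla-\nabla^\calT$ extends to a matrix of 1-forms which is smooth in the variables $(x,r)$ and vanishes at $r=0$. The Taylor coefficients in $r$ of $\gamma(\pa_r),\gamma(T),\gamma(Z_1),\gamma(Z_{\ol1})$ are invariants, and they all vanish when $M$ is spherical.
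\end{prop}
\begin{proof}
The connection $\ol\nabla$ preserves $\ell$ and $\ell^\perp$, and each of $\nabla^J,\nabla^\calT$ differs from it by a regular tensor. Thus $\gamma$ is regular. If $M$ is spherical, \eqref{flat-case} shows that $J=J_0$, $U=1$ and $\nabla^J=\nabla^{g_0}$ modulo $O(\rho^\infty)$, so $\gamma=O(\rho^\infty)$.

Let $Y$ be one of $\pa_r=\frac12\rho^{-2}\bZ_\infty$, $T$, $Z_1$, $Z_{\ol1}$. Put $d=2$ in the first two cases and $d=1$ in the others. Passing from the frames $\{\bZ_I\},\{\be_A\}$ to the unscaled ones, we obtain
$$
\gamma^A{}_B(Y)\sim\sum_{m\ge0}I_m\,\rho^{m+A-B-d}.
$$
Here $I_m$ is an invariant of weight $m$ which vanishes on spherical manifolds, and its spin is congruent to $A-B+d$ modulo 2. By \eqref{parity}, only even powers of $\rho$ occur. By Lemma \ref{low-weight}, $I_m=0$ for $m\le3$. Since $A-B-d\ge-4$, no negative power occurs. The exponent can be zero only if $m=4$, $(A,B)=(0,2)$ and $d=2$. In that case $I_4$ has spin $0$, and it vanishes by Lemma \ref{low-weight}. Finally, a smooth function of $\rho\ge0$ with even Taylor series is a smooth function of $r\ge0$.
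\end{proof}

In particular, at $r=0$ we have
\begin{equation}\label{solder-M}
\wt\nabla(e_0+re_2)\equiv\theta^1e_1+(dr-i\theta)e_2\mod\ell,
\end{equation}
so the soldering form of $\wt\nabla$ is still an isomorphism there.

\subsection{Dependence on the contact form}
The following proposition is the point at which the uniqueness to infinite order in Theorem \ref{SDE} is essential.

\begin{prop}\label{independence}
Let $\theta,\wh\theta$ be contact forms. Near any point of $M$, there is a diffeomorphism $\psi$ of $M\times[0,\infty)_r$, covered by a bundle isomorphism $\tau$ of $\calT$, with the following properties. Both are smooth in $(x,r)$ and equal to the identity over $M$. The map $\tau$ preserves $h$ and the volume form, carries the line bundle $\ell$ for $\wh\theta$ to that for $\theta$, and carries the connection $\wt\nabla$ for $\wh\theta$ to that for $\theta$ modulo $O(r^\infty)$.
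\end{prop}
\begin{proof}
Take $\psi$ as in \S2.4. The metric $\psi^*g$ solves the equations of Theorem \ref{SDE}. Hence we may use it as the metric for $\wh\theta$, which changes the connection only by $O(r^\infty)$. Then $\psi$ matches the two almost complex structures up to sign. The sign is positive, because $J\bZ_\infty=-2\bZ_0$ on the boundary for both contact forms.

First we show that $\psi$ is smooth in $r$. By regularity and \eqref{parity}, the dual metric has the form
$$
g^{-1}=r^2\pa_r\otimes\pa_r+r\,q,
$$
where $q$ is a family of quadratic forms on $T^*M$ which is smooth in $(x,r)$. Write $\wh r=r\circ\psi^{-1}=e^fr$. The identity $|d\log\wh r|_g^2=1$ and \eqref{rho-hat} give
$$
2\pa_rf+r(\pa_rf)^2+q(df,df)=0,\qquad f|_M=\Ups.
$$
This Cauchy problem is noncharacteristic, so it has a solution which is smooth in $(x,r)$. After multiplication by $\rho$ it is also noncharacteristic in the variables $(x,\rho)$, so by uniqueness that solution is $f$. The curves $s\mapsto\psi(x,r=s)$ are the integral curves, starting on $M$, of
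$$
\wh r^{\,-1}\operatorname{grad}\log\wh r=e^{-f}\bigl((1+r\pa_rf)\pa_r+q(df,\cdot)\bigr).
$$
This vector field is smooth in $(x,r)$ and transverse to $M$. Thus $\psi$ is a diffeomorphism in these variables.

Over the interior, $d\psi$ and the two soldering forms give a unitary isomorphism between the two bundles $\Hom(\ell,\ell^\perp)$. Over a simply connected product neighborhood, it lifts to an isomorphism $\tau$ which preserves $h$ and the volume form and matches the lines $\ell$. By \eqref{pair}, $\tau$ matches the connections. Both connections are smooth up to $r=0$ by Proposition \ref{smooth}. Hence $\tau$ solves a linear ordinary differential equation in $r$ with smooth coefficients, and extends smoothly to $r=0$.

The boundary value of $\tau$ is a $\nabla^\calT$-parallel automorphism of $\calT$ with $\tau e_0=\lambda e_0$ for some function $\lambda$. Differentiation gives $(\tau-\lambda)\nabla^\calT e_0=d\lambda\,e_0$. By \eqref{omega}, the values of $\nabla^\calT e_0$ span $\calT/\ell$ over $\C$, so $\tau-\lambda$ maps $\calT$ into $\ell$ and $\lambda^3=\det\tau=1$. Thus $d\lambda=0$, and the same equation gives $\tau=\lambda$ over $M$. We finish by replacing $\tau$ with $\lambda^{-1}\tau$.
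\end{proof}

\section{Construction of the curved analogues}
\subsection{Development along lines}
By \emph{affine coordinates} at $o\in\CP^m$ we mean the coordinates $y=(y^1,\dots,y^m)$ of any affine chart in which $o$ is the origin.

\begin{lem}\label{development}
Let $\sigma:N\to\CP^m$ be a submersion of a smooth manifold, let $\mathcal H\subset TN$ be a complement of $\ker d\sigma$, and let $\sigma(u)=o$. For affine coordinates $y$ at $o$, let $L_b,\ol L_b$ be the sections of $\mathcal H\otimes\C$ which lift $\pa/\pa y^b,\pa/\pa\ol y^b$. Then the formula
\begin{equation}\label{lambda}
\lambda_u^*F=\sum_{i,j\ge0}\frac{y^{b_1}\cdots y^{b_i}\,\ol y^{c_1}\cdots\ol y^{c_j}}{i!\,j!}
\bigl(L_{b_1}\cdots L_{b_i}\ol L_{c_1}\cdots\ol L_{c_j}F\bigr)(u)
\end{equation}
defines a complex formal map $\lambda_u:(\CP^m,o)\to(N,u)$ with $\sigma\circ\lambda_u={\rm id}$. It is independent of the affine coordinates, and its differential is the real map $(d\sigma|_{\mathcal H_u})^{-1}$.
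\end{lem}
\begin{proof}
The statement about the differential is read off from \eqref{lambda}. Up to any given order, the other statements involve only finite jets of $\mathcal H$ and $F$. We take coordinates on $N$ in which $\sigma$ is a projection, and replace $\mathcal H$ and $F$ by real analytic data with the same finite jets. We then complexify. Now $\sigma$ is a holomorphic submersion onto a neighborhood of $(o,o)$ in $\CP^m\times\ol{\CP^m}$, on which $y$ and $\ol y$ are independent coordinates.

The right-hand side of \eqref{lambda} is the Taylor series of the value of $F$ at the point obtained from $u$ by the time one flow of $y^bL_b$ followed by that of $\ol y^c\ol L_c$. This point is the end of the horizontal lift of a path from $(o,o)$ to $(y,\ol y)$. The path first runs to $(y,o)$ inside the projective line through $o$ and $y$ in the first factor, and then runs inside the projective line through $o$ and $\ol y$ in the second factor. Over a complex curve, the holomorphic distribution $\mathcal H$ has rank one and is integrable. Hence, for $(y,\ol y)$ near $(o,o)$, the end point does not depend on the choice of short paths in these two lines. The lines themselves do not depend on the affine chart.
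\end{proof}

\subsection{Equivariant normal coordinates}
We now prove Theorem \ref{coordinates}. Fix $\theta$, and extend $\wt\nabla$ smoothly to $r<0$ as a $G$-connection; only its jets along $M$ will be used. Let $\wt\calG$ be the principal $G$-bundle over a neighborhood of $M$ in $M\times\R$ whose points are the unimodular isometries $u$ of $\C^3$ onto the fibers of $\calT$. We define
$$
\sigma:\wt\calG\longrightarrow\CP^2,\qquad\sigma(u)=u^{-1}(\ell).
$$
Then $\sigma(ua)=a^{-1}\sigma(u)$ for $a\in G$. Since $\ell$ is null only over $M$, we have $\sigma^{-1}(o)=\calG$. On the horizontal distribution $\mathcal H$ of $\wt\nabla$, the differential $d\sigma$ is the soldering form, which is an isomorphism by \eqref{solder-M}. Thus Lemma \ref{development} gives $\lambda_u$ for each $u\in\calG$.

The right action of $p\in P$ preserves $\mathcal H$ and covers the projective transformation $p^{-1}$, which fixes $o$. Since $\lambda_u$ is independent of the affine coordinates, it follows that
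\begin{equation}\label{lambda-equiv}
\lambda_{up}(y)=\lambda_u(py)\,p.
\end{equation}
For $a$ in the formal neighborhood of $P$ in $G$, we set
\begin{equation}\label{Psi}
\Psi_u(a)=\lambda_u(a\cdot o)\,a.
\end{equation}
Then $\sigma(\Psi_u(a))=a^{-1}a\cdot o=o$, so $\Psi_u$ is a complex formal map into $\calG$. By \eqref{Psi} and \eqref{lambda-equiv},
$$
\Psi_u(e)=u,\qquad\Psi_u(ap)=\Psi_u(a)p,\qquad\Psi_{up}(a)=\Psi_u(pa).
$$
The differential of $\Psi_u$ at $e$ is real. On the base it is the inverse of the soldering form, restricted to $T_oS$. Hence $\Psi_u$ is a complex formal bundle isomorphism.

The isomorphism of Proposition \ref{independence} induces a map between the bundles $\wt\calG$ for $\wh\theta$ and $\theta$ which is the identity on $\calG$, commutes with $\sigma$, and preserves $\mathcal H$ to infinite order along $\calG$. Therefore $\Psi_u$ does not depend on $\theta$.

Suppose $M=S$. Then $\calT$ is trivial, and $\wt\nabla$ is the trivial connection modulo $O(r^\infty)$. The map $x\mapsto\ell_x$ identifies the base of $\wt\calG$ with a neighborhood of $S$ in $\CP^2$, so that $\wt\calG\subset\CP^2\times G$ and $\sigma(x,b)=b^{-1}x$. Thus $\lambda_u(y)=(uy,u)$, and $\Psi_u(a)=ua$. We have shown that $\Psi_u$ satisfies (a) and (b). The next lemma gives (c).

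\begin{lem}\label{polynomial}
For $u\in\calC_\theta$, each Taylor coefficient of $\Psi_u^*f$ is a universal linear combination of iterated covariant derivatives of $f$ at $u$, with invariants as coefficients.
\end{lem}
\begin{proof}
We pull everything back by the submersion
$$
\calC_\theta\times\R\times G\longrightarrow\wt\calG,\qquad (v,r,b)\longmapsto\text{the frame $vb$ at height $r$},
$$
and work near $(u,0,e)$. Then $\sigma=b^{-1}[1:0:r]$. Let $Y_1,Y_2,Y_3$ be the Tanaka--Webster horizontal vector fields on $\calC_\theta$ corresponding to $\re Z_1,\im Z_1,T$, and let $Y_4=\pa_r$. Differentiation along the first three is covariant differentiation.

The connection matrix $\wt\omega=\omega+\gamma$ has the property that the Taylor coefficients in $r$ of $\wt\omega(Y_i)$ are invariants. The vector fields $\wt Y_i=Y_i-\wt\omega(Y_i)b$, in which the second term is tangent to $G$, project to a basis of $\mathcal H$. The matrix $(d\sigma(\wt Y_i))$ is an affine function of the entries of $\wt\omega(Y_i)$ whose coefficients are fixed functions of $(r,b)$. By \eqref{solder-M}, it is a constant invertible matrix at $(r,b)=(0,e)$. Hence the vector fields $L_c,\ol L_c$ lift to combinations of the $\wt Y_i$ whose coefficients have invariants as their Taylor coefficients in $(r,b)$.

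An element of $G$ near $P$ is uniquely a product $b=b_-\pi(b)$, where $b_-$ is lower triangular unipotent and $\pi(b)\in P$. The function $\pi(b)^{-1}f(v)$ descends to an extension of $f$ from $\calG$ to a neighborhood in $\wt\calG$. By \eqref{Psi}, we obtain $\Psi_u^*f(a)$ by applying \eqref{lambda} to $F=\pi(ba)^{-1}f(v)$ and substituting $y=a\cdot o$. The assertion follows.
\end{proof}

It remains to make $\Psi_u$ real. The complex formal automorphisms of the bundle $G\to S$ at $o$ which have the same 1-jet at $e$ as the identity form a pro-unipotent group, so each of them has a unique square root in this group. Since the differential of $\Psi_u$ is real, $N_u=\Psi_u^{-1}\circ\ol{\Psi_u}$ belongs to the group. We define
$$
\Phi_u=\Psi_u\circ N_u^{1/2}.
$$
As $\ol{N_u}=N_u^{-1}$, we have $\ol{\Phi_u}=\ol{\Psi_u}\circ N_u^{-1/2}=\Phi_u$. The map $N_{up}$ is the conjugate of $N_u$ by the left translation by $p$, which gives (a). On $S$ we have $N_u={\rm id}$, which gives (b).

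For (c), we use the symmetrized covariant derivatives of $f$ as coordinates on the space of its $k$-jets. The other covariant derivatives are expressed in terms of these by the commutation relations. By Lemma \ref{polynomial}, $\Psi_u^*$ is then a matrix of invariants. It is block triangular with respect to the order of differentiation, and its diagonal blocks are constant, real and invertible. Thus $N_u^*=\ol{\Psi_u}{}^*(\Psi_u^*)^{-1}$ is a unipotent matrix of invariants. Its square root is given by a finite binomial series, so $\Phi_u^*=(N_u^*)^{1/2}\Psi_u^*$ is a matrix of invariants. This proves Theorem \ref{coordinates}.

\subsection{Curved analogues in dimension three}
Let $D$ be the invariant operator defined by $Q:J^kV\to W$. For a section $f$ of $\calG\times_PV$, we put
$$
(D_Mf)(u)=Q\bigl(j^k_o\,\Phi_u^*f\bigr).
$$
By (a), $\Phi_{up}^*f=p^{-1}\cdot\Phi_u^*f$. Since $Q$ is equivariant, $D_Mf$ is a section of $\calG\times_PW$. The operator is natural by (c), and $D_S=D$ by (b). This proves Theorem \ref{main-thm}.

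\begin{rem}
The assignment $D\mapsto D_M$ is linear, commutes with pointwise products of operators, and preserves linearity in each argument. If we set the curvature and torsion equal to zero in the formula for $D_M$, we obtain the formula for $D$ on the Heisenberg group. For a linear operator between density bundles, the remaining terms contain fewer derivatives of $f$, as one sees by a constant rescaling of $\theta$. Thus the principal part is preserved, and we recover Theorem \ref{GG-thm} for all $(w,w')$.
\end{rem}

\section{Nonexistence in higher dimensions}
In this section we prove Theorem \ref{nonexistence}. Let $n\ge2$ and $k\ge n+4$, and suppose that $j^k$ has a curved analogue $D$. The part of $D$ which is linear in $f$, and then its complex linear part, are again curved analogues. So we may assume that $D$ is complex linear. We will derive a contradiction from its first variation at the sphere.

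\subsection{The first variation}
Let $\mathcal A$ be the space of germs, along the line $o\setminus\{0\}\subset\C^{n+2}$, of complex valued smooth functions $F$ which vanish on this line and satisfy $F(\lambda\zeta)=|\lambda|^2F(\zeta)$. We represent $F$ by its restriction to $\zeta^0=1$, with the coordinates $z^\alpha=\zeta^\alpha$ and $w=\zeta^{n+1}$ of weights $1$ and $2$. For example, $\varrho=-h(\zeta,\zeta)$ is represented by
$$
\varrho=w+\ol w-|z|^2.
$$
Let $\mathcal B$ be the $P$-module of $k$-jets at $o$ of complex sections of $\calE(1,1)$ over $S$, modulo the span of the functions $\zeta^A\ol{\zeta^B}$. Restriction to $S$ gives a $P$-equivariant map $R:\mathcal A\to\mathcal B$.

\begin{lem}\label{variation}
There is a complex linear $P$-equivariant map $K:\mathcal A\to\mathcal B$, depending only on a finite jet, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item If $F$ vanishes on $S$, then $K(F)=0$.
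\item Let $\xi$ be a holomorphic vector field which commutes with scalar multiplication, vanishes on the line $o$, and has zero divergence. Then $H=-h(\xi(\zeta),\zeta)$ satisfies $K(H)=R(H)$ and $K(\ol H)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For real $F$ with a small 2-jet, $M_F=\{\varrho+F=0\}\subset\CP^{n+1}$ is a germ of strictly pseudoconvex hypersurface through $o$. We take $\calE(1,0)=\mathcal O(1)|_{M_F}$, using the volume form of $\C^{n+2}$ to identify it with a root of $K_{M_F}^{-1}$. The coordinates $\zeta^A$ are sections of this bundle.

Choose a contact form $\theta_F$ and a frame $u_F\in\calC_{\theta_F}$ over $o$ which depend smoothly on $F$, with $u_0=e$. For instance, we can take the contact form $i\pa(\varrho+F)$ on $\zeta^0=1$ and a frame depending on the 2-jet of $F$. The vector $Y_F=\bigl((D_{M_F}\zeta^A)(u_F)\bigr)_A$ of $k$-jets on $S$ is then a smooth function of a finite jet of $F$, and $Y_0=\zeta$. We define
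$$
K(F)=\frac d{d\epsilon}\Big|_{\epsilon=0}h(Y_{\epsilon F},\zeta)\in\mathcal B
$$
for real $F$, and extend $K$ complex linearly.

Another choice replaces $u_{\epsilon F}$ by $u_{\epsilon F}\,p_\epsilon$ with a smooth curve $p_\epsilon$ in $P$ through $e$. This adds linear functions of $\zeta$ to the derivative of $Y_{\epsilon F}$, so it does not change $K(F)\in\mathcal B$. In particular (i) holds, since in that case $M_{\epsilon F}=S$ near $o$.

An element $p\in P$ maps $M_F$ isomorphically to $M_{p\cdot F}$. If we use the frames $(p_*u_F)p^{-1}$ on the latter, the naturality and linearity of $D$ give $Y_{p\cdot F}(\zeta)=p\,Y_F(p^{-1}\zeta)$. As $p$ preserves $h$, it follows that $K(p\cdot F)=p\cdot K(F)$.

For (ii), let $\phi_\epsilon$ be the flow of $\xi$ for real time $\epsilon$. Then $\varrho\circ\phi_\epsilon=\varrho+\epsilon(H+\ol H)+O(\epsilon^2)$. Since $\phi_\epsilon$ preserves the volume form, it is an isomorphism from $\{\varrho\circ\phi_\epsilon=0\}$ to $S$ which respects the roots. We use the frames corresponding to $e$ under these isomorphisms. As $D_S=j^k$, the vector $Y$ is then the $k$-jet of $\phi_{-\epsilon}(\zeta)$. Thus $K(H+\ol H)=R(H)$. Replacing $\xi$ by $i\xi$, we get $K(H-\ol H)=R(H)$, and (ii) follows.
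\end{proof}

Since $n\ge2$, we can consider
$$
F_0=(\zeta^1)^2(\ol{\zeta^2})^2/|\zeta^0|^2\in\mathcal A.
$$
The group $P$ contains the dilations of $(z,w)$ and elements inducing every unitary transformation of $z$. Among the monomials in the coordinates $z,\ol z,t=\im w$ of $S$, only $(z^1)^2(\ol z^2)^2$ transforms like $F_0$ under the dilations and the diagonal unitary matrices. Hence
\begin{equation}\label{K-F0}
K(F_0)=c\,R(F_0)\quad\text{for some }c\in\C.
\end{equation}

\subsection{A relation of weight $2n+6$}
The $G$-invariant Laplacian on $\C^{n+2}$ acts on the representatives of elements of $\mathcal A$ as
$$
\Delta=(1-E)\pa_{\ol w}+(1-\ol E)\pa_w-\sum_\alpha\pa_{z^\alpha}\pa_{\ol z^\alpha},
\qquad E=w\pa_w+\sum_\alpha z^\alpha\pa_{z^\alpha}.
$$
It lowers the weight by 2, and $\Delta F_0=0$. A $U(n)$-invariant harmonic polynomial is determined by its restriction to $z=0$. Indeed, if its lowest term in $z$ is $|z|^{2j}F^{(j)}(w,\ol w)$ with $j\ge1$, then the coefficient of $|z|^{2j-2}$ in its Laplacian is $-j(j+n-1)F^{(j)}$.

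We put $N=n+3$ and
$$
H=w^N+Nw^{N-1}(\ol w-|z|^2).
$$
Direct computation gives
$$
\Delta\varrho^N=N(n+3-N)\varrho^{N-1}=0,\qquad\Delta H=N(n+3-N)w^{N-1}=0,
$$
where $\varrho^N$ denotes the element of $\mathcal A$ represented by $(w+\ol w-|z|^2)^N$. As a function on $\C^{n+2}$, $H$ is linear in $\ol\zeta$. Thus $H=-h(\xi(\zeta),\zeta)$ for a holomorphic vector field $\xi$ which commutes with scalar multiplication and vanishes on $o$. Its divergence is $\Delta H=0$, so Lemma \ref{variation} (ii) applies to $H$.

\begin{lem}\label{relation}
The polynomial $\varrho^N-H-\ol H$ belongs to the kernel of $K-cR$.
\end{lem}
\begin{proof}
The kernel $\mathcal K$ is a $P$-submodule of $\mathcal A$ which contains all functions vanishing to sufficiently high order. Hence it is closed under taking weighted homogeneous Taylor components and under averaging over $U(n)$. It contains $F_0$ by \eqref{K-F0}.

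For $a\in\C^n$ and $b\in\C$ with $2\re b=|a|^2$, the linear map
$$
p(\zeta)=\Bigl(\zeta^0+\sum_\alpha\ol{a^\alpha}\zeta^\alpha+b\zeta^{n+1},\ \zeta^\alpha+a^\alpha\zeta^{n+1},\ \zeta^{n+1}\Bigr)
$$
belongs to $P$. The function $F_0\circ p\in\mathcal K$ is harmonic, and
$$
(F_0\circ p)|_{z=0}=(a^1\ol{a^2})^2\,\frac{w^2\ol w^2}{|1+bw|^2}.
$$
Its component of weight $2N$ is therefore a harmonic polynomial in $\mathcal K$ whose restriction to $z=0$ is
$$
(-1)^N(a^1\ol{a^2})^2\sum_{i+j=N-4}b^i\,\ol b{}^j\,w^{i+2}\,\ol w^{j+2}.
$$
Every $b$ with $\re b>0$ occurs together with some $a$ satisfying $a^1a^2\ne0$, and the functions $b^i\ol b{}^j$ are linearly independent on this half-plane. Thus these restrictions span the same space as the monomials $w^i\ol w^{N-i}$ with $2\le i\le N-2$. Taking a linear combination and averaging over $U(n)$, we obtain a $U(n)$-invariant harmonic polynomial in $\mathcal K$ whose restriction to $z=0$ is
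$$
\sum_{i=2}^{N-2}\binom Ni w^i\,\ol w^{N-i}.
$$
The polynomial $\varrho^N-H-\ol H$ is also $U(n)$-invariant and harmonic, and has the same restriction. Hence the two coincide.
\end{proof}

Lemmas \ref{variation} and \ref{relation} give
\begin{equation}\label{contradiction}
(1-c)R(H)=c\,R(\ol H).
\end{equation}
On $S$ we have $\ol w-|z|^2=-w$ and $w=it+\frac12|z|^2$, so $H=(1-N)w^N$. Modulo terms of order at least $N+2$ in $(z,\ol z,t)$,
$$
w^N\equiv(it)^N+\tfrac N2(it)^{N-1}|z|^2,\qquad
(-1)^N\ol w^N\equiv(it)^N-\tfrac N2(it)^{N-1}|z|^2.
$$
Since $k\ge N+1$, the $k$-jets of $w^N$ and $\ol w^N$ are linearly independent. They have weight $2N$, whereas the functions $\zeta^A\ol{\zeta^B}$ have weight at most $4$. Thus $R(H)$ and $R(\ol H)$ are linearly independent in $\mathcal B$. This contradicts \eqref{contradiction}, and Theorem \ref{nonexistence} is proved.

\begin{rem}
The argument of \S4 does not use the dimension. Hence for $n\ge2$ there is no extension of the tractor connection with the properties stated in Propositions \ref{smooth} and \ref{independence}, whatever equation is used to normalize it.
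\end{rem}

\section{Conformal manifolds of odd dimension}
Finally we prove Theorem \ref{conformal}. For conformal structures of signature $(s,d-s)$, let $G=O(s+1,d-s+1)$ and let $P$ be the stabilizer of a null ray $o\subset\R^{d+2}$. Natural operators are defined as in \S2.2, with a metric $g$ in the conformal class, its orthonormal frame bundle and its Levi-Civita connection in place of $\theta$, $\calC_\theta$ and the Tanaka--Webster connection.

We use the following results of Fefferman--Graham \cite[Chapters 2 and 3]{FG}. For odd $d\ge3$ and each $g$, there is a metric
$$
\wt g=2r\,dt^2+2t\,dt\,dr+t^2g_r,\qquad g_r|_{r=0}=g,
$$
near $r=0$ in $\R_+\times M\times\R$ which is Ricci flat to infinite order. The Taylor coefficients of $g_r$ are unique, and are universal polynomials in the curvature of $g$ and its covariant derivatives. The metrics for two conformally related choices of $g$ agree to infinite order under a diffeomorphism which commutes with the dilations of $t$ and restricts to the canonical identification on $r=0$. For real analytic data the series converges (see also \cite{Ki}), and the diffeomorphism, which is constructed from geodesics, is real analytic. The Euler field $\mathbf X=t\pa_t$ satisfies $\wt\nabla\mathbf X={\rm id}$.

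The vector fields $Y$ with $[\mathbf X,Y]=-Y$ are the sections of a bundle $\calT$ over a neighborhood of $M$ in $M\times\R$. They satisfy $\wt\nabla_{\mathbf X}Y=0$, so $\wt g$ and $\wt\nabla$ induce a metric and a metric connection on $\calT$. Let $\ell\subset\calT$ be the ray bundle defined by $\mathbf X$. Over $M$, these data are the standard tractor bundle with its normal connection \cite{CG}. The soldering form is an isomorphism because $\wt\nabla\mathbf X={\rm id}$.

We define $\wt\calG$, $\mathcal H$ and $\sigma$ as in \S4.2. Now $\sigma$ takes values in the space of rays in $\R^{d+2}$, which is locally the real projective space. For $u\in\calG=\sigma^{-1}(o)$ and a ray $y$ near $o$, let $\lambda_u(y)$ be the end of the horizontal lift, starting at $u$, of the projective segment from $o$ to $y$. It does not depend on the parametrization of the segment, so \eqref{lambda-equiv} holds as an identity of germs. In affine coordinates, $\lambda_u(y)$ is given by the time one flow of the lift of a constant vector field. Hence it is smooth in $y$, and its Taylor series is given by \eqref{lambda} with real coordinates and without the barred factors. We set
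$$
\Phi_u(a)=\lambda_u(a\cdot o)\,a.
$$

As in \S4.2, this is a germ of bundle isomorphism satisfying (a), and its Taylor series is independent of $g$. The ambient metric of $G/P$ is the flat metric of $\R^{d+2}$, which gives (b). For (c), take a $g$-orthonormal frame $\{Y_i\}$ of $TM$ and use, on $t=1$, the frame
$$
e_0=\pa_t-r\pa_r,\qquad e_i=(g^{-1}g_r)^{-1/2}Y_i,\qquad e_{d+1}=\pa_r.
$$
In this frame the metric has constant components, $\ell$ is spanned by $e_0+re_{d+1}$, and the connection differs from the Levi-Civita connection of $g$ by a form whose Taylor coefficients are universal polynomials in the curvature and its covariant derivatives. Thus the proof of Lemma \ref{polynomial} applies. Together with \S4.3, this proves (i).

Suppose now that $M$ is real analytic, and use the convergent ambient metric of a real analytic $g$. Then $\Phi_u$ is real analytic, and it covers a germ of real analytic diffeomorphism $\phi_u:(G/P,o)\to(M,x)$. Let $\varphi$ be a germ of conformal transformation with $\varphi(u)=up$. It is real analytic, since its lift to $\calG$ preserves the real analytic Cartan connection. By the naturality of the construction and (a), we have
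$$
\varphi\circ\phi_u=\phi_{\varphi(u)}=\phi_{up}=\phi_u\circ p
$$
as formal maps. Both sides are real analytic, so they agree as germs. Applying this to the local flow of a conformal vector field vanishing at $x$ and differentiating in time, we obtain the assertion for vector fields. This proves (ii).

\end{document}
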